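\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\cH{\mathcal{H}}
\newcommand\cC{\mathcal{C}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\hyp}{\mathrm{hyp}}

\begin{document}

\title[Tropical differentials and components of strata]{Realizability of tropical differentials in the connected components of strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which tropical differentials lift, in equicharacteristic zero, to a given connected component of a stratum of holomorphic differentials. This refines the realizability theorem of M\"oller, Ulirsch and Werner. A realizable tropical differential of even signature lifts with both spin parities, unless its non-zero slopes are odd and its vertices belong to a short list. In that case we compute the parity. In genus at least four, the tropicalization of a hyperelliptic component is contained in that of the non-hyperelliptic component with the same spin invariant, apart from five explicit families in genus four and five.
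\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For positive integers $\mu=(m_1,\ldots,m_n)$ with sum $2g-2$, let $\cH(\mu)$ be the stratum of holomorphic differentials on genus $g$ curves with labelled zeros of orders $m_i$. Kontsevich and Zorich (\cite{KZ}) showed that its connected components are separated by two invariants. One is the parity of $h^0(\frac12\operatorname{div}\omega)$, defined when $\mu$ is \emph{even}, that is, when all $m_i$ are even. The other is hyperellipticity, which matters for $\mu=(2g-2)$ and $\mu=(g-1,g-1)$.

A differential over a valued field degenerates to a metric graph with a piecewise linear function. The realizability problem asks which such graphs occur. M\"oller, Ulirsch and Werner (\cite{MUW}) solved it for a whole stratum, by a criterion that does not distinguish the components. In this paper we solve it for every connected component of every stratum $\cH(\mu)$. Equivalently, we list the enhanced level graphs that occur in the boundary of each component.

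\subsection{Tropical differentials and their spin parity}\label{ss:intro-spin}

Let $\Gamma$ be a stable tropical curve of genus $g$, with vertex genera $g_v$ and $n$ labelled legs. Let $f$ be a continuous function on $\Gamma$ that is affine with integer slope on each edge and leg. The \emph{order} of a half-edge $h$ is
\[
\ord(h)=-1-(\text{outgoing slope of $f$ along $h$}).
\]
We call $(\Gamma,f)$ a \emph{tropical differential of signature $\mu$} if the $i$-th leg has order $m_i$ and the orders at each vertex $v$ add up to $2g_v-2$. These conditions determine $f$ up to a constant, so we often write only $\Gamma$.

The absolute slope of an edge $e$ is denoted by $\kappa_e$. The edge is \emph{horizontal} if $\kappa_e=0$ and \emph{vertical} otherwise. The \emph{type} of a vertex is the list of its non-zero orders, and its \emph{poles} are its half-edges of negative order. Let $\Gamma_{\geq v}$ be the subgraph spanned by the vertices $w$ with $f(w)\geq f(v)$. Two poles of $v$ lie in the same \emph{block} if they lead into the same connected component of the space $\Gamma_{\geq v}\smallsetminus\{v\}$.

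\begin{definition}\label{def:rigid}
A vertex $v$ is \emph{rigid} in the following cases:
\begin{enumerate}
\item $g_v=0$ and $v$ meets no horizontal edge;
\item $g_v=0$ and the type is $(-1,-1)$, or the type is $(2p,(-2)^p,-1,-1)$ and each double pole forms a block by itself;
\item $g_v=0$, the type is $(2,(-1)^4)$, and there are two blocks;
\item $g_v=1$ and the type is empty, $(2,-2)$, or $(2,-1,-1)$;
\item $g_v=2$ and the type is $(2)$.
\end{enumerate}
\end{definition}

A \emph{plateau} $Y$ is a connected component of the graph formed by all vertices and the horizontal edges. Its genus is $g(Y)=b_1(Y)+\sum_{v\in Y}g_v$. Let $u(Y)$ be the number of vertical edges whose lower end lies in $Y$.

\begin{thm}\label{thm:spin}
Let $\mu$ be even and let $\Gamma$ be realizable in $\cH(\mu)$. If all vertical edges have odd slope and all vertices are rigid, then every realization of $\Gamma$ has parity
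\[
\sum_{g(Y)>0}\bigl(1+u(Y)\bigr)\pmod 2,
\]
where $Y$ runs over the plateaus. In every other case $\Gamma$ has realizations of both parities.
\end{thm}

\begin{remark}
The hypothesis can be read off from the graph. Call $v$ \emph{inconvenient} if $g_v=0$, it meets no horizontal edge, and some descending slope at $v$ exceeds the sum of the ascending slopes. By \cite[Section 6]{MUW}, $\Gamma$ is realizable if and only if every inconvenient vertex $v$, and every horizontal edge at any vertex $v$, lies on a cycle of $\Gamma_{\geq v}$.
\end{remark}

For $\mu=(2,\ldots,2)$, Theorem~\ref{thm:spin} decides which effective tropical theta divisors come from odd theta characteristics and which come from vanishing theta-nulls, see Corollary~\ref{cor:theta}.

\subsection{The hyperelliptic components}\label{ss:intro-hyp}

The components $\cH^{\hyp}(2g-2)$ and $\cH^{\hyp}(g-1,g-1)$ consist of the differentials $dx/y$ on curves $y^2=P(x)$, with $\deg P=2g+1$ and $\deg P=2g+2$ respectively. Over a valued field, a \emph{cluster} is a non-empty set of roots of $P$ cut out by a disc, and its \emph{children} are its maximal proper subclusters. The clusters form a rooted metric tree $T$. This tree determines the tropicalization $\Gamma(T)$ by a known rule, recalled in Section~\ref{ss:clusters}.

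For $g\geq4$, the \emph{companion} of the hyperelliptic component is the non-hyperelliptic component of the same parity. If $\mu$ is not even, it is the unique non-hyperelliptic component. We call $T$ \emph{exceptional} in the following cases:
\begin{enumerate}
\item $\mu=(6)$, and the children of the root have sizes $(3,6)$ or $(3,3,3)$;
\item $\mu=(3,3)$, the children of the root have sizes $(3,7)$, and those of the larger child have sizes $(3,4)$;
\item $\mu=(4,4)$, the children of the root have sizes $(3,9)$, and those of the larger child have sizes $(3,6)$ or $(3,3,3)$.
\end{enumerate}

\begin{thm}\label{thm:hyp}
Let $g\geq 4$. Then $\Gamma(T)$ is realizable in the companion of the hyperelliptic component if and only if $T$ is not exceptional.
\end{thm}

\begin{remark}
The two theorems cover all components. In genus at most three, the parity alone separates the components of a stratum. In higher genus, the graphs realizable in a hyperelliptic component are the $\Gamma(T)$. A realizable graph lifts to a non-hyperelliptic component $\cC$ unless Theorem~\ref{thm:spin} forbids the parity of $\cC$, or $\cC$ is a companion and the graph is $\Gamma(T)$ with $T$ exceptional.
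\end{remark}

\subsection{Earlier work and comparison}

The criterion of \cite{MUW} rests on the global residue condition of \cite{BCGGM1} and on the description of possible residues by Gendron and Tahar (\cite{GT}). It was extended to pluricanonical divisors in \cite{RS} and studied further in \cite{Dup}. Jensen and Len (\cite{JL}) counted the even and odd theta characteristics over a given tropical divisor class, and Caporaso, Melo and Pacini (\cite{CMP}) tropicalized the moduli space of spin curves. Those two papers concern line bundles, whereas here the divisor is prescribed.

D.~Chen and Q.~Chen (\cite{CC}) proved that the spin parity extends to the boundary once gluing data at the nodes are retained. They also proved a smoothing theorem for hyperelliptic degenerations, of which Lemma~\ref{lem:symmetric} is a multi-scale version. The effect of vertical edges on the parity, Lemma~\ref{lem:vertical}, is known (\cite{CSS, Wong}). Our work lies in treating horizontal edges and residue conditions together, and in the comparison with the hyperelliptic components.

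Components of strata with residue conditions are classified by Lee (\cite{Lee}) and by Lee and Wong (\cite{LW}), and Proposition~\ref{prop:flexible} is close to their results. We prove it directly, because we must compare differentials with equal residues, also when the simple poles are not paired. The surgeries we use come from \cite{KZ, EMZ, Boissy, GT}.

\subsection{Conventions}

Valued fields are algebraically closed, complete, rank one extensions of the trivially valued field $\CC$. Homology of surfaces has coefficients in $\ZZ/2$. Marked points of order zero are allowed on the components of a nodal curve. A saddle connection is a straight segment between marked points, possibly equal, with no marked point in its interior.

\section{Lifting tropical differentials}

This section reduces realizability in a component to a question about differentials on nodal curves.

\subsection{Multi-scale differentials}

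Take a point $(X,\omega)$ of $\cH(\mu)$ over a valued field, and the stable model of $X$ marked at the zeros. Its \emph{tropicalization} is the dual graph of the special fiber. A node $xy=a$ gives an edge of length $\operatorname{val}(a)$, and $-f(v)$ is the valuation of $\omega$ along the component $v$, as a section of the dualizing sheaf. We say that $\Gamma$ is \emph{realizable in} a component $\cC$ if it is the tropicalization of a point of $\cC$.

A \emph{twisted differential} on $\Gamma$ is a pointed stable curve with dual graph $\Gamma$, together with differentials $\eta_v$ on its components having the orders $\ord(h)$. Two conditions are imposed:
\begin{enumerate}
\item the residues at the two ends of a horizontal edge are opposite;
\item for each real number $L$ and each connected component $Z$ of the subgraph spanned by the vertices with $f>L$, the residues at the lower ends of the edges from $Z$ to vertices with $f=L$ add up to zero.
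\end{enumerate}
The second is the \emph{global residue condition}. A \emph{prong-matching} at a vertical edge $e$ is a tensor $\sigma_e=dx\otimes dy$ at the node, where $x$ and $y$ are coordinates in which the upper and lower differentials have leading terms $x^{\kappa_e}dx/x$ and $-y^{-\kappa_e}dy/y$. There are $\kappa_e$ of them. To \emph{rotate $\sigma_e$ by one step} is to multiply it by $e^{2\pi i/\kappa_e}$. A \emph{multi-scale differential} is a twisted differential with a prong-matching at each vertical edge.

Replace every node by a circle $\alpha_e$, using $\sigma_e$ to glue the two sides when $e$ is vertical. The horizontal direction fields of the $\eta_v$ fit together, and we obtain a closed surface with a vector field that is singular only at the marked zeros. This is the \emph{welded surface}.

The \emph{levels} of $\Gamma$ are the values of $f$ at the vertices. For the $i$-th gap between consecutive levels, let $\ell_i$ be the least common multiple of the slopes crossing it. We use the following theorem, see also the summary in \cite[Section 3]{CMZ}.

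\begin{thm}[\cite{BCGGM2}]\label{thm:ms}
The projectivized stratum is dense and open in a proper normal Deligne--Mumford stack with the following properties.
\begin{enumerate}
\item Its points are the multi-scale differentials, where only the slopes and the order of the levels are retained from $f$. They are taken up to rescaling the levels. A rescaling multiplies $\sigma_e$ by a factor depending only on $\kappa_e$ and the levels of the ends of $e$.
\item Each point has a smooth orbifold chart with coordinates $t_i$ for the gaps, $t_e$ for the horizontal edges, and further coordinates along the boundary stratum. A horizontal node has equation $xy=t_e$. A vertical node has equation $xy=\prod t_i^{\ell_i/\kappa_e}$, over the gaps it crosses, with $\sigma_e=dx\otimes dy$. The differential divided by $\prod t_i^{\ell_i}$, over the gaps above $v$, specializes to $\eta_v$.
\item For small positive $t_i$ and $t_e$, the smooth fiber with its horizontal field is diffeomorphic to the welded surface, up to homotopy of the field.
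\end{enumerate}
\end{thm}

By normality, a multi-scale differential lies in the closure of exactly one component. We say that it \emph{belongs to} this component.

\begin{proposition}\label{prop:lift}
A tropical differential $\Gamma$ is realizable in $\cC$ if and only if some multi-scale differential on $\Gamma$ belongs to $\cC$. A limit of tropical differentials realizable in $\cC$ is realizable in $\cC$.
\end{proposition}
\begin{proof}
By properness a realization specializes to a point in the closure of $\cC$. By Theorem~\ref{thm:ms}(2), the slopes and the order of the levels at this point are those of $\Gamma$. The corresponding boundary stratum of $\cC$ is therefore non-empty, and has a complex point.

Conversely, take a chart at such a point and a valued field with value group $\mathbb R$. Give $t_i$ valuation equal to the height of the $i$-th gap divided by $\ell_i$. Give $t_e$ valuation equal to the length of $e$, and set the other coordinates to zero. This point tropicalizes to $\Gamma$.

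In a convergent sequence we may assume that the graph, the slopes and the order of the levels are constant. In the limit some gaps and horizontal edges shrink to zero. Making the corresponding coordinates small and non-zero gives a multi-scale differential on the limit graph that belongs to the same component.
\end{proof}

\subsection{Residues}

Let $R$ be the vector space of assignments of residues to all poles of $\Gamma$ that satisfy conditions (1) and (2) and the residue theorem at each vertex. Let $R_v$ be the space of assignments to the poles of $v$ whose sum over each block is zero.

\begin{lemma}\label{lem:residues}
The projection of $R$ to the poles of $v$ is $R_v$. If $\Gamma$ is realizable, then the residues of twisted differentials on $\Gamma$ are dense in $R$.
\end{lemma}
\begin{proof}
Each condition defining $R$ involves only one level. At the level of $v$, the conditions say that the residues extend to a complex $1$-cycle on $\Gamma_{\geq v}$. Coefficients on the half-edges at $v$ extend to such a cycle exactly when they have sum zero on each block. This proves the first claim.

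Periods are local coordinates on strata of meromorphic differentials (\cite{Boissy, BCGGM3}). Hence the residue map is a submersion to the space of vectors with sum zero. The set of vectors in $R_v$ realized by a differential with the genus and orders of $v$ is thus constructible and open in the classical topology. It is non-empty if $\Gamma$ is realizable, so it contains a dense Zariski open set. Now intersect the preimages of these sets in $R$.
\end{proof}

\section{Parity and surgery}

We now describe how the parity changes under local modifications of a multi-scale differential.

\subsection{Quadratic forms}

Consider a closed oriented surface with a vector field whose singularities have even index. It carries a quadratic form $q$ on $H_1$ refining the intersection pairing. On a simple closed curve, $q$ is the winding number plus one. For the horizontal field of a differential, the spin parity is the Arf invariant of $q$ (\cite{Johnson}, \cite[Section 3]{KZ}). We use two standard facts. First,
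\begin{equation}\label{equ:shift}
\Arf\bigl(q+\langle\,\cdot\,,c\rangle\bigr)=\Arf(q)+q(c).
\end{equation}
Second, cutting along a simple closed curve with $q=0$ and gluing in two discs does not change the Arf invariant.

\begin{lemma}\label{lem:vertical}
Let $\mu$ be even. Rotating $\sigma_e$ by one step changes the parity if and only if $\kappa_e$ is even. If all vertical slopes are odd, the parity is the sum of the Arf invariants of the closed surfaces obtained by welding each plateau separately.
\end{lemma}
\begin{proof}
The circle $\alpha_e$ has winding number $\pm\kappa_e$, so $q(\alpha_e)=\kappa_e+1$. The rotation turns the gluing through a flat angle $2\pi$. It changes the winding number of a curve by $\pm1$ at each crossing with $\alpha_e$, so the first claim follows from \eqref{equ:shift}. For the second, cut along all vertical $\alpha_e$.
\end{proof}

\subsection{Relative parity}

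A \emph{local differential} is a meromorphic differential $\eta$ on a smooth connected curve, with labelled zeros and poles, all of even order except for the simple poles. Truncating the half-infinite cylinder at each simple pole $x$ gives a compact surface $A(\eta)$ with boundary circles $\alpha_x$. A \emph{cap} is a compact surface, with a vector field whose singularities have even index, that has flat cylindrical collars matching those of $A(\eta)$. For example, $A(-\eta)$ is a cap. In the closed surface obtained by gluing on a cap we have $q(\alpha_x)=1$.

Suppose $\eta$ and $\eta'$ have the same genus, orders and residues. Using one cap $B$ for both, define
\[
d(\eta,\eta')=\Arf\bigl(A(\eta)\cup B\bigr)+\Arf\bigl(A(\eta')\cup B\bigr).
\]

\begin{lemma}\label{lem:relative}
The number $d(\eta,\eta')$ does not depend on $B$. If $\eta$ and $\eta'$ are joined by a path in their stratum, then $d(\eta,\eta')$ is congruent to the winding number along this path of the product of the residues at the simple poles.
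\end{lemma}
\begin{proof}
Identify $A(\eta)$ with $A(\eta')$ by a diffeomorphism that respects the marked points and is a translation on the collars. The angle between the two fields is a circle-valued function, constant on $B$. It has degree zero around each marked point, so after a homotopy it extends over these points. Let $c\subset A(\eta)$ be a regular level set. Then $q'=q+\langle\,\cdot\,,c\rangle$, and $d=q(c)$ by \eqref{equ:shift}. This number is computed inside $A(\eta)$.

Given a path, trivialize the family of surfaces along it, using the coordinate $(2\pi i r_x)^{-1}\int\eta\in\CC/\ZZ$ on the collar with residue $r_x$. If $r_x$ winds $w_x$ times, the field on that collar turns $-w_x$ times. So the angle between the first and last fields lifts to a real function on $A(\eta)$, equal to $-2\pi w_x$ on $\alpha_x$. Hence $c=\sum w_x\alpha_x$ and $q(c)=\sum w_x$.
\end{proof}

We apply the second part as follows. Suppose that on a connected family the product of the residues at the simple poles is a constant times $\rho^2$, for a continuous function $\rho$. Then for two members with equal residues,
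\begin{equation}\label{equ:rho}
\rho(\eta')=(-1)^{d(\eta,\eta')}\rho(\eta).
\end{equation}

\begin{corollary}\label{cor:replace}
Let $\mu$ be even, and suppose that the vertical edges at $v$ have odd slope. In a multi-scale differential replace $\eta_v$ by $\eta'$, with the same genus, orders and residues, and choose any prong-matchings at $v$. Then the parity changes by $d(\eta_v,\eta')$.
\end{corollary}
\begin{proof}
Cut the welded surface along the circles of the vertical edges at $v$ and glue in discs. The complement of $A(\eta_v)$ is then a cap.
\end{proof}

\subsection{Inserting handles and poles}

A \emph{piece} is one of the following flat surfaces, with a saddle connection $\delta$ between distinct marked points of cone angles $2\pi C$ and $2\pi C'$.
\begin{enumerate}
\item A \emph{handle} is a flat torus or an infinite cylinder. The two marked points divide a closed geodesic into arcs $\delta$ and $\delta'$. Here $C=C'=1$.
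\item A \emph{polar piece} of order $2b$ is $\PP^1$ with a multiple of $z^{C-1}(1-z)^{C'-1}dz$, where $C,C'\geq1$ and $C+C'=2b$. Here $\delta=[0,1]$. Its only pole has order $2b$ and residue zero.
\end{enumerate}
We take $C=1$ unless stated otherwise.

Let $\gamma$ be a saddle connection of a local differential. To \emph{insert} a piece along $\gamma$, scale it so that $\delta$ and $\gamma$ have the same period, slit both, and glue the sides crosswise. This thickens $\gamma$ to a bigon filled by the slit piece. The orders at the two ends of $\gamma$ increase by $C$ and $C'$. If $\gamma$ is a loop, its base point gains order $C+C'$. Either side of the slit can be used for further insertions, and we still call it $\gamma$. When computing parities, we close up an inserted cylinder by gluing its two ends to each other.

\begin{lemma}\label{lem:insert}
Fix a local differential and a cap, with quadratic form $q$. Insert pieces along saddle connections $\gamma_i$, any two of which are equal or have disjoint interiors. Suppose that $c=\sum C_i\gamma_i$ is a cycle modulo $2$. Then the result is a local differential, and the Arf invariant changes by $q(c)$ plus the number of handles inserted.
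\end{lemma}
\begin{proof}
Since $C_i\equiv C_i'$, the orders change by $\partial c=0$ modulo $2$. The new homology is the orthogonal sum of the old homology and that of the handles, and each handle has Arf invariant one. A curve that crossed $\gamma_i$ now enters the piece and goes around the initial point of $\delta$ to reach the other side of the slit. This changes its winding number by $\pm C_i$. So the form on the old homology becomes $q+\langle\,\cdot\,,c\rangle$, and \eqref{equ:shift} applies.
\end{proof}

Finally, a zero can be broken into zeros of any prescribed orders with the same sum, by a surgery inside a small disc (\cite[Section 4.2]{KZ}). This preserves the residues. If all the orders involved are even, it also preserves the quadratic form, because curves can avoid the disc.

\section{Spin components}

This section proves Theorem~\ref{thm:spin}. Throughout, $\mu$ is even and $\Gamma$ is realizable.

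\subsection{Reduction to two statements}

If some vertical slope is even, both parities occur by Lemma~\ref{lem:vertical} and Proposition~\ref{prop:lift}. So assume that all vertical slopes are odd. Then each $\eta_v$ is a local differential, and each vertex meets an even number of horizontal half-edges. Counting these half-edges in a component of $\Gamma_{\geq v}\smallsetminus\{v\}$ shows that every block contains an even number of simple poles.

Call $v$ \emph{flexible} if there are local differentials $\eta$ and $\eta'$ with the genus and orders of $v$, with equal residues lying in $R_v$, and with $d(\eta,\eta')=1$.

\begin{proposition}\label{prop:flexible}
A vertex that is not rigid is flexible.
\end{proposition}

\begin{proposition}\label{prop:rigid}
Let $Y$ be a plateau of positive genus whose vertices are rigid. For every twisted differential on $\Gamma$, the surface obtained by welding $Y$ has Arf invariant $1+u(Y)$.
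\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
If all vertices are rigid, the formula follows from Lemma~\ref{lem:vertical} and Proposition~\ref{prop:rigid}. Otherwise some vertex $v$ is flexible. The residue map is a submersion and $d$ is locally constant, so pairs with $d=1$ exist over a non-empty open subset of $R_v$. By Lemma~\ref{lem:residues}, some twisted differential has its residues at $v$ in this subset. Put either member of the corresponding pair at $v$. By Corollary~\ref{cor:replace} the two results have opposite parities, and Proposition~\ref{prop:lift} gives the realizations.
\end{proof}

\subsection{Flexible vertices}

\begin{proof}[Proof of Proposition~\ref{prop:flexible}]
Suppose $v$ has $2s$ simple poles and $p$ other poles, and put $t=g_v+s$. Since $v$ is not rigid, $t\geq1$. We may break up zeros and mark regular points afterwards, so it is enough to construct $\eta$ and $\eta'$ with a single zero. In Case 4 we use two zeros instead.

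Pair the simple poles within their blocks. In Cases 1--4 we start from a torus if $g_v>0$ and from an infinite cylinder otherwise. We then insert $t-1$ handles and $p$ polar pieces, using $s$ cylinders in all. The ends of each cylinder are labelled by one pair, so the residues lie in $R_v$. Let $\gamma$ be a closed geodesic through the marked point of the starting surface. We have $q(\gamma)=1$, and this remains true after insertions along $\gamma$.

\smallskip\noindent
\textbf{Case 1: $t\geq3$, or $t=2$ and $p\geq1$.}
There are at least two pieces, and one is a handle. Set aside a handle and one other piece, and insert the rest along $\gamma$. Next insert the handle along $\gamma$. Its arc $\delta'$ becomes a loop parallel to $\gamma$, homologous to the sum of $\gamma$ and a closed geodesic of the handle. Thus $q(\delta')=0$. Insert the last piece along either $\gamma$ or $\delta'$. If it is a cylinder, use the same long circumference for both choices. The results have equal residues, and $d=1$ by Lemma~\ref{lem:insert}.

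\smallskip\noindent
\textbf{Case 2: $t=1$ and some pole has order at least four.}
Insert all pieces along $\gamma$, taking either $C=1$ or $C=2$ for that pole. The two values of $q(c)$ differ.

\smallskip\noindent
\textbf{Case 3: $g_v=1$, $s=0$, and there are $p\geq2$ poles, all double.}
Triangulate the torus by three loops $\gamma_1,\gamma_2,\gamma_3$, which represent the three non-zero classes. Insert $p_i$ pieces along $\gamma_i$. Then $q(c)=0$ exactly when $\sum p_i\gamma_i=0$. Compare $(p,0,0)$ with $(p-1,1,0)$ if $p$ is even, and with $(p-2,1,1)$ if $p$ is odd.

\smallskip\noindent
\textbf{Case 4: $g_v=0$, $s=1$, the other poles are double, and there are at least two zeros of positive order.}
Group the zeros into two of orders $2a_1,2a_2>0$, so that $a_1+a_2=p$. Mark two points at different heights on the cylinder, and let $\gamma_1,\gamma_2$ be the closed geodesics through them. Join the points by straight segments $\beta,\beta'$ with disjoint interiors, such that $\beta+\beta'$ is the core class. Insert $a_i-1$ double poles along $\gamma_i$. Insert the last two either both along $\beta$, or one along each of $\beta$ and $\beta'$. The cycle $c$ is $p-2$ times the core class for the first choice and $p-1$ times for the second. So $d=1$.

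\smallskip\noindent
\textbf{Case 5: $g_v=0$, $s=1$, the other poles are double, and one of them is not a block by itself.}
Write $\eta=F(z)^2\,dz/z$. The simple poles have residues $F(0)^2$ and $-F(\infty)^2$, so \eqref{equ:rho} holds with $\rho=F(0)F(\infty)$. The block in question contains both simple poles or two double poles.

In the first situation take
\[
F=\frac{bz+a}{z+1},\qquad ab\neq0,\quad a\neq\pm b.
\]
Replacing $b$ by $-b$ preserves all residues and changes the sign of $\rho$. In the second situation take
\[
F=\frac{(z-1)^2}{(z-a)(z-b)},\qquad ab=\pm1.
\]
The simple poles have residues $\pm1$, and the double poles have opposite residues. Since the residue map is a submersion, the residue at $a$ is a non-constant rational function on each of the curves $ab=1$ and $ab=-1$. It therefore takes a common value on them, while $\rho=1/(ab)$ has opposite signs.

In both situations we have a pair with $d=1$. The boundary of the maximal cylinder at $0$ consists of loops at the unique zero, and one of them separates $0$ from $\infty$. This loop has $q=1$. Inserting the remaining double poles along it, in each of the two differentials, preserves $d$ by Lemma~\ref{lem:insert}.

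\smallskip\noindent
\textbf{Case 6: $g_v=0$, $s=2$, $p=0$, and there is one block.}
For $\eta=dz/\prod_{i=1}^4(z-x_i)$, equation \eqref{equ:rho} holds with $\rho=\prod_{i<j}(x_i-x_j)^{-1}$. Let $x_1,x_2,x_3$ be the cube roots of unity and $x_4=0$. Exchanging $x_1$ and $x_2$ preserves the residues and changes the sign of $\rho$.

\smallskip
The vertices with $t\geq1$ not covered by these cases are exactly those in Definition~\ref{def:rigid}(2)--(5).
\end{proof}

\subsection{Rigid vertices}

At a rigid vertex the simple poles form blocks of size two, so they come in pairs with opposite residues. Let $\epsilon(v)$ be the Arf invariant of the surface obtained from $A(\eta_v)$ by gluing the paired boundary circles.

\begin{lemma}\label{lem:epsilon}
If $v$ is as in Definition~\ref{def:rigid}(2)--(5) and has $p$ double poles, then $\epsilon(v)=1+p$.
\end{lemma}
\begin{proof}
If $p=0$, the glued surface is a flat torus or lies in $\cH(2)$. Both are odd. On an elliptic curve, a differential with even orders is odd exactly when $\eta/dz$ is the square of an elliptic function. This is impossible for type $(2,-2)$, since the function would have degree one.

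It remains to treat case (2) with $p\geq1$. Up to scale,
\[
\eta=F^2\,\frac{dz}{z},\qquad F=\frac{(z-1)^p}{Q(z)},
\]
where $Q=\sum a_kz^k$ is monic of degree $p$ with simple roots. The residue at a root vanishes if and only if $Q''/Q'=2p/(z-1)-1/z$ there. So $Q$ divides $z(z-1)Q''+((1-2p)z-1)Q'$, and the leading coefficients show that the quotient is $-p^2$. This gives $(k+1)^2a_{k+1}=(p-k)^2a_k$. Hence $a_k=\binom pk^2$ and $F(0)=(-1)^pF(\infty)$.

The argument of $F$ along a ray from $0$ to $\infty$ therefore changes by $p\pi$ modulo $2\pi$. In the glued torus this ray closes up to a curve with $q=p+1$. It meets the core curve once, and the core curve has $q=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $Y$ have $V$ vertices and $E$ edges. Its vertices are as in Lemma~\ref{lem:epsilon}. Following the pairings decomposes the edges into circuits. A vertex with two pairs separates them in $Y$, because they are different blocks. Hence the number of circuits is $b_1(Y)=E-V+1$.

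In each $A(\eta_v)$, join the paired boundary circles by disjoint arcs perpendicular to the boundary. Each arc $a$ has an integer winding number $w_a$, and there are $E$ arcs in all. Choose $g_v$ symplectic pairs of curves disjoint from the arcs, and let $H_v$ be their contribution to the Arf invariant. Then
\[
\epsilon(v)=H_v+\sum_{a\subset A(\eta_v)}(w_a+1).
\]
In the welded surface of $Y$, the arcs of a circuit join up to a closed curve with $q=1+\sum w_a$. Pair it with one core curve of that circuit. These pairs complete the chosen curves to a symplectic basis. The Arf invariant is therefore
\[
\sum_v\epsilon(v)+E+b_1(Y)\equiv 1+\sum_v(\epsilon(v)+1)\equiv 1+u(Y).\qedhere
\]
\end{proof}

\subsection{Theta characteristics and examples}

Let $G$ be a stable tropical curve of genus $g$ without legs, and let $D$ be an effective divisor with $2D\sim K_G$. Attaching $D(x)$ legs at each point $x$ gives a tropical differential $G_D$ of signature $(2,\ldots,2)$.

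\begin{corollary}\label{cor:theta}
The pair $(G,D)$ is the specialization of a smooth curve with an effective half-canonical divisor of parity $\epsilon$ if and only if $G_D$ is realizable and Theorem~\ref{thm:spin} allows the parity $\epsilon$.
\end{corollary}
\begin{proof}
A realization of $G_D$ gives such a curve. Conversely, take such a curve and mark the support of the divisor. Its tropicalization is $G$ with legs and rational trees attached along $D$. Each tree is attached at a zero of even order. In the limit multi-scale differential, discard the trees and break these zeros and the marked zeros into double zeros. The remaining residues are unchanged, and the welded surface changes only inside discs. We obtain a multi-scale differential on $G_D$ of parity $\epsilon$.
\end{proof}

Each parity can be forced. Take $\mu=(2,\ldots,2)$, and let $\Gamma$ be a chain of $g$ horizontal circles with a leg at each of the $g-1$ points of contact. All vertices are rigid and there is one plateau, so every realization is odd. For $\mu=(2,2)$, join two vertices of genus one by two paths of equal length, with a leg at the midpoint of each. This graph is realizable and all its vertices are rigid. It has two plateaus of positive genus, both with $u=0$, so every realization is even.

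\section{Hyperelliptic components}

In this section $\mu=(2g-2)$ or $(g-1,g-1)$, and we prove Theorem~\ref{thm:hyp}. It follows from Propositions~\ref{prop:non-exceptional} and~\ref{prop:exceptional}. When $\mu$ is not even, all statements about parity are to be ignored.

\subsection{Clusters}\label{ss:clusters}

The graph $\Gamma(T)$ is the double cover of $T$ given by the theory of admissible covers, see \cite{ABBR} and, for the language of clusters, \cite{DDMM}. A cluster of size at least two gives two vertices of genus zero if all its children have even size. Otherwise it gives one vertex, the double cover of $\PP^1$ branched at the odd children, and also at infinity if the cluster is odd. A proper cluster of size at least two is joined to its parent by one edge of half the length if it is odd, and by two edges of the same length if it is even. For a cluster of size two the vertex is suppressed, and its two edges merge into one horizontal edge.

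Reducing $dx/y$ gives the orders. A child of size $2b+1\geq3$ contributes to its parent a pole of order $2b$ at a separating node. A child of size $2c$ contributes two conjugate poles of order $c$, on edges of slope $c-1$. Every rooted metric tree with the right number of leaves comes from a set of roots. So the $\Gamma(T)$ are exactly the graphs realizable in the hyperelliptic component.

\subsection{Symmetric multi-scale differentials}

Call a multi-scale differential \emph{symmetric} if its curve has an involution $\iota$ with the following properties. The quotient has arithmetic genus zero. The involution fixes the marked point if $n=1$ and exchanges the marked points if $n=2$. It preserves levels, and it satisfies $\iota^*\eta=-\eta$ and $\iota^*\sigma_{\iota(e)}=\sigma_e$. Here we also allow $g=1$, with $\mu=(0)$ or $(0,0)$, where the whole stratum counts as hyperelliptic.

\begin{lemma}\label{lem:symmetric}
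A multi-scale differential belongs to the hyperelliptic component if and only if it is symmetric. For $g\geq2$ the involution is determined by the pointed curve.
\end{lemma}
\begin{proof}
In a one-parameter degeneration, the hyperelliptic involution extends to the stable model. By Theorem~\ref{thm:ms}(2) the limit is symmetric. Rescaling the levels preserves this property.

Conversely, suppose $\iota$ is given. It acts on the deformation space of the curve with unordered marked points. At a fixed node it is $(x,y)\mapsto(-x,-y)$ or $(y,x)$, so it fixes the smoothing parameter. Choose $\iota$-invariant integer edge lengths $l(e)$ that give the same slopes and order of levels. After linearizing the action, we find an invariant arc with node equations $xy=t^{l(e)}$, where $dx\otimes dy=\sigma_e$ for vertical $e$. Its general fiber is a hyperelliptic curve with a marked Weierstrass point or conjugate pair, so it carries a differential in $\cH^{\hyp}(\mu)$.

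The limit of this differential has the given slopes, since the lengths determine $f$. On each component it is therefore a multiple of $\eta_v$. These multiples agree across vertical edges because $\sigma_e$ is a prong-matching for both differentials. They agree across horizontal edges because the residues match. So the limit is the given multi-scale differential.

The hyperelliptic involution of a stable curve is unique (\cite[Chapter X, \S3]{ACG}). An automorphism of a pointed stable curve that fixes the marked points is determined by its action on the unpointed stabilization. This proves the last claim.
\end{proof}

\subsection{Breaking the symmetry}

Suppose that $T$ is binary, and take a symmetric multi-scale differential on $\Gamma(T)$. We describe three ways to make it non-symmetric. Any involution as above fixes the separating nodes, because it preserves the set of marked points and cannot exchange two tails of positive genus.

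\smallskip\noindent
\textbf{(A) A proper cluster of size $2c\geq6$.}
Rotate the prong-matching on one of its two edges. By the uniqueness in Lemma~\ref{lem:symmetric}, a non-trivial rotation destroys the symmetry. If $c\geq4$, rotation by two steps is non-trivial and preserves the parity. If $c=3$, rotation by one step changes the parity.

\smallskip\noindent
\textbf{(B) A cluster with children of sizes $2b+1$ and $2c$, where $b\geq2$.}
Its vertex carries a multiple of
\begin{equation}\label{equ:B}
\eta_u=\frac{dz}{z^{2b}(1-2uz+z^2)^c}.
\end{equation}
A symmetry must fix $0$ and $\infty$ and act non-trivially. So it is $z\mapsto-z$, which forces $u=0$. The residue at $0$ is the Gegenbauer polynomial $C^{(c)}_{2b-1}(u)$, which has $2b-1$ simple roots in $(-1,1)$. At each root the other two residues are opposite and non-zero. Indeed, a rational primitive would have degree $2b+2c-3$ and ramification index $2b+2c-1$ at infinity. We may therefore pass to any root $u\neq0$ and rescale to keep the residues. The result is not symmetric.

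If $c$ is even, the parity is unchanged by Corollary~\ref{cor:replace}, since $A(\eta_u)$ is a sphere. If $c\geq3$ is odd, we can restore the parity by rotating a prong-matching of slope $c-1$. If $c=1$, the roots are $u=\cos(j\pi/2b)$ for $0<j<2b$, and the simple poles are $x=e^{ij\pi/2b}$ and $y=x^{-1}$. For the family $\lambda z^{-2b}dz/((z-x)(z-y))$, equation \eqref{equ:rho} holds with $\rho=\lambda(xy)^{-b}/(x-y)$. The ratio of $\rho$ to the residue at $x$ is $x^{2b}=(-1)^j$. The symmetric root has $j=b$. So for $b\geq3$ the choice $j=b-2$ preserves the parity.

\smallskip\noindent
\textbf{(C) The root has children of sizes $2b+1$ and $2b'+1$, where $2\leq b\leq b'$.}
Here $b+b'=g$, and the vertex of the root carries a multiple of
\begin{equation}\label{equ:C}
(1-2uz+z^2)^{g-1}\,\frac{dz}{z^{2b}}.
\end{equation}
Again symmetry forces $u=0$. The residue at $0$ is an odd polynomial in $u$ of degree $2b-1\geq3$, and its coefficients of odd degree are all negative. So it has a non-real root. Passing to this root destroys the symmetry, and preserves the parity by Corollary~\ref{cor:replace}.

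\begin{proposition}\label{prop:non-exceptional}
If $g\geq4$ and $T$ is not exceptional, then $\Gamma(T)$ is realizable in the companion.
\end{proposition}
\begin{proof}
We first check that $T$ has a binary refinement that is not exceptional. The splittings to avoid are $9=3+6$, $10=3+7$, $7=3+4$ and $12=3+9$. Suppose a cluster of one of these sizes has at least three children. We can avoid the listed splitting by splitting off a single child, unless the children have sizes $(3,3,3)$ or $(3,3,3,3)$. The former is in the exceptional list, and the latter refines to $6+6$. This gives the refinement. Let the lengths of its new edges tend to zero. By Proposition~\ref{prop:lift}, we may assume that $T$ is binary.

Consider a cluster of size $2k+1$ with children of sizes $2b+1$ and $2c$, so that $b+c=k$. If $k\geq4$, then (A) or (B) breaks the symmetry and preserves the parity, unless $(b,c)=(1,3)$. If the parity is irrelevant and $k\geq3$, then (A) or (B) breaks the symmetry, unless $(b,c)=(1,2)$. Applied to the root, this settles $\mu=(2g-2)$.

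Let $\mu=(g-1,g-1)$, and suppose first that both children of the root are even. If one has size at least $8$, use (A). Otherwise the sizes are $(4,6)$ or $(6,6)$. For $(4,6)$ we have $\mu=(3,3)$, and one use of (A) suffices. For $(6,6)$, apply (A) to both children, so that the two changes of parity cancel.

Suppose now that the children have sizes $2b+1\leq2k+1$, so that $b+k=g$. If $b\geq2$, use (C). Otherwise $k\geq g-1$, and we apply the second paragraph to the larger child. This works for $k\geq5$. For $k=4$ it fails only if $g=5$ and that child splits as $3+6$. For $k=3$ we have $g=4$, and it fails only if that child splits as $3+4$. Both trees are exceptional.
\end{proof}

\subsection{The exceptional trees}

\begin{proposition}\label{prop:exceptional}
If $T$ is exceptional, then $\Gamma(T)$ is not realizable in the companion.
\end{proposition}
\begin{proof}
Take a multi-scale differential on $\Gamma(T)$ with the parity of the hyperelliptic component. We show that it is symmetric.

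Consider the clusters of sizes $3$, $4$ and $6$ named in the definition. The subcurve given by such a cluster and its subclusters carries a multi-scale differential of signature $(0)$, $(0,0)$ or $(1,1)$ respectively. These strata are entirely hyperelliptic, so each of these subcurves is symmetric by Lemma~\ref{lem:symmetric}.

Each remaining vertex of genus zero carries a differential \eqref{equ:B} or \eqref{equ:C} with $b=1$. The node at $0$ is separating, so its residue vanishes. This residue is a non-zero multiple of $u$. Hence $u=0$, and $z\mapsto-z$ negates the differential.

The only other possible vertex has genus one and type $(6,-2,-2,-2)$, with zero residues. In this case all vertical slopes are odd, and the other plateaus have genus zero or weld to flat tori. By Lemma~\ref{lem:vertical}, the total parity determines the parity at this vertex. In a hyperelliptic realization the differential there is a multiple of $dz/\wp'^2$, which is odd. So ours is odd too. Up to scale it equals $dz/\psi^2$, where $\psi=\wp'+a\wp+b$ has three simple zeros.

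The residues vanish exactly when $\psi''$ vanishes at these zeros. Then $\psi''/\psi$ has only a double pole at the origin, so $\psi''=(A\wp+B)\psi$ for constants $A$ and $B$. On the other hand,
\[
\psi''=12\wp\wp'+a\bigl(6\wp^2-g_2/2\bigr).
\]
The odd parts give $A=12$ and $B=0$, and the even parts then give $a=b=0$. Thus $z\mapsto-z$ fixes the three poles and negates the differential.

All these involutions glue to an involution with quotient of genus zero. It preserves the prong-matchings inside the symmetric subcurves, at the fixed nodes, and on edges of slope one. Only the pair of edges of slope two below a cluster of size $6$ remains. If their prong-matchings were not exchanged, rotating one of them would give a symmetric multi-scale differential. By Lemma~\ref{lem:vertical} its parity would be opposite to ours, contrary to our assumption.
\end{proof}

\end{document}
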